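\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\title{A short proof of the minimax principles for two and three dimensional Coulomb-Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the Talman minimax principle for Dirac operators in dimension $n\in\{2,3\}$ with a non-positive matrix potential dominated by a Coulomb potential of any coupling constant below $1/(4-n)$. It rests on two observations: the upper left block of the inverse of the free Dirac operator is non-negative, and subcritical attractive perturbations increase the inverse. No abstract minimax theorem is used and no quadratic form has to be closed. The same argument proves the Esteban-S\'er\'e minimax principle.
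\end{abstract}

\section{Introduction}
Let $n\in\{2,3\}$ and $\kappa:=(n-1)/2=1/(4-n)$. The free Dirac operator in $\HH:=\mathsf{L}^2(\RR^n;\CC^{2(n-1)})$ is
\begin{align*}
 D:=-\ii\bal\cdot\nabla+\beta .
\end{align*}
In terms of the Pauli matrices, $\bal=(\sigma_1,\sigma_2)$ and $\beta=\sigma_3$ if $n=2$, while
$\alpha_j=\left(\begin{smallmatrix}0&\sigma_j\\ \sigma_j&0\end{smallmatrix}\right)$ and
$\beta=\left(\begin{smallmatrix}\II&0\\ 0&-\II\end{smallmatrix}\right)$ if $n=3$.
As in \cite{Mueller}, the class $\mathfrak{P}_n$ consists of the measurable hermitian $2(n-1)\times 2(n-1)$ matrix functions $V$ on $\RR^n$ satisfying
\begin{align}\label{potential}
 -\nu/|\cdot|\leq V\leq 0\quad\text{for some }\nu\in[0,\kappa).
\end{align}
For such $V$ the operator $D+V$ on $\mathsf{C}_0^\infty(\RR^n\setminus\{0\};\CC^{2(n-1)})$ has exactly one self-adjoint extension $D_n(V)$ with domain contained in $\XX:=\mathsf{H}^{1/2}(\RR^n;\CC^{2(n-1)})$, and the spectrum of $D_n(V)$ in $(-1,1)$ is discrete. These known facts are reproved in Lemma \ref{Lemma_operator}. We write $\mathtt{d}_n$ and $\mathtt{v}$ for the quadratic forms of $D$ and $V$ on $\XX$.

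Talman \cite{Talman} and Datta and Devaiah \cite{Datta-Devaiah} suggested computing the eigenvalues in the gap by first maximising the Rayleigh quotient over the lower half of the spinor and then minimising over the upper half. Our aim is a simple proof of the following version of their principle, which is Theorem 1 in M\"uller's paper \cite{Mueller}.

\begin{thm}[Talman minimax principle]\label{Theorem_Talman}
Let $V\in\mathfrak{P}_n$ and suppose that $D_n(V)$ has at least $k$ eigenvalues in $(-1,1)$. Enumerate the eigenvalues in this interval as $\mu_1\leq\mu_2\leq\dots$, repeated according to multiplicity. Then
\begin{align*}
 \mu_k=\inf_{\substack{\MM\subset\mathsf{H}^{1/2}(\RR^n;\CC^{n-1})\\ \dim\MM=k}}\
 \sup_{\psi\in(\MM\oplus\mathsf{H}^{1/2}(\RR^n;\CC^{n-1}))\setminus\{0\}}
 \frac{\mathtt{d}_n[\psi]+\mathtt{v}[\psi]}{\|\psi\|^2}.
\end{align*}
\end{thm}

In \cite{Mueller} this is deduced from the abstract minimax principle of Morozov and M\"uller \cite{Morozov-Mueller}, which builds on \cite{Griesemer-Siedentop} and \cite{DES-2000}. The main hypothesis of that principle is verified through an angular momentum decomposition in momentum space and sharp bounds for integral operators with Legendre kernels. For electrostatic potentials, Esteban, Lewin and S\'er\'e \cite{ELS-2019} gave another proof, which combines the abstract theorem of \cite{DES-2000} with a Hardy-Dirac inequality and a density theorem in a weighted Sobolev space. Further abstract principles are due to Schimmer, Solovej and Tokus \cite{SST} and to Dolbeault, Esteban and S\'er\'e \cite{DES-2023}. The last three works also cover the critical coupling constant and smaller trial spaces, which are not our subject.

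All these proofs pass through an energy dependent family of unbounded Schur complement forms. The forms have to be closed, and the spectra of the resulting operators then have to be related to the spectrum of the Dirac operator. This is delicate: a closability gap in \cite{DES-2000} was repaired in \cite{SST} and \cite{DES-corrigendum}, and according to the introduction of \cite{DES-2023} a similar issue seems to be present in \cite{Morozov-Mueller}. The proof below dispenses with this construction.

Without additional work it also yields the principle proposed in \cite{Esteban-Sere}, in the form of Theorem 2 in \cite{Mueller} (see \cite{Morozov-Mueller} for $n=3$):

\begin{thm}[Esteban-S\'er\'e minimax principle]\label{Theorem_Esteban_Sere}
Let $P^+$ and $P^-$ be the spectral projectors of $D$ for $[1,\infty)$ and $(-\infty,-1]$. Under the assumptions of Theorem \ref{Theorem_Talman},
\begin{align*}
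 \mu_k=\inf_{\substack{\MM\subset P^+\XX\\ \dim\MM=k}}\
 \sup_{\psi\in(\MM\oplus P^-\XX)\setminus\{0\}}
 \frac{\mathtt{d}_n[\psi]+\mathtt{v}[\psi]}{\|\psi\|^2}.
\end{align*}
\end{thm}

The difficult half of both theorems is the lower bound on the minimax value, and the idea for it is as follows. If $A^{-1}\geq D^{-1}$ and the lower half of $f=A\psi$ vanishes, then
\begin{align*}
 \langle\psi,A\psi\rangle=\langle f,A^{-1}f\rangle\geq\langle f,D^{-1}f\rangle=\langle f,(1-\Delta)^{-1}f\rangle\geq0 .
\end{align*}
Starting from $A=D$, the inequality $A^{-1}\geq D^{-1}$ survives three successive perturbations: the potential, an energy shift which spares the eigenvectors with eigenvalues in $(0,\mu_k)$, and a small negative multiple of $|D|$. After the last one, the Riesz representation theorem provides such a $\psi$ with any prescribed upper half.

This use of the inverse is the contribution of the present note; the tools are known. Lemma \ref{Lemma_monotone} is the Birman-Schwinger resolvent formula, which Nenciu \cite{Nenciu} used to construct the distinguished extension. Lemma \ref{Lemma_Kato} is Kato's inequality \cite{Kato}, which \cite{Mueller} already needs in order to define $D_n(V)$. We prove it by the computation of Arrizabalaga, Duoandikoetxea and Vega \cite{ADV}, arranged to cover both dimensions. The elimination of the lower half of the spinor is familiar from \cite{DES-2000}, and the upper bound on the minimax value goes back to Griesemer and Siedentop \cite{Griesemer-Siedentop}. Related ideas are the Rayleigh-Ritz method for the inverse Dirac operator in \cite{Hill-Krauthauser} and the connection between Birman-Schwinger bounds and Hardy-Dirac inequalities in \cite{ELS-2021}.

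Section \ref{Section_inverse} contains the two lemmas just mentioned and the construction of $D_n(V)$. Theorems \ref{Theorem_Talman} and \ref{Theorem_Esteban_Sere} are proved in Sections \ref{Section_Talman} and \ref{Section_Esteban_Sere}.

\section{The inverse of the Coulomb-Dirac operator}\label{Section_inverse}
We equip $\XX$ with the norm $\|\psi\|_{\XX}:=\||D|^{1/2}\psi\|$, where $|D|=(1-\Delta)^{1/2}$, and put $\XX^*:=\mathsf{H}^{-1/2}(\RR^n;\CC^{2(n-1)})$. The symbol $\langle\cdot,\cdot\rangle$ denotes both the scalar product of $\HH$, linear in the second entry, and its extension to the pairing of $\XX$ with $\XX^*$. Adjoints refer to this pairing, and operator inequalities are inequalities between quadratic forms. A \emph{symmetric isomorphism} is a bounded linear bijection $A:\XX\to\XX^*$ with $A^*=A$. The operator $D$ is an example.

Two standard properties of $\XX$ will be used. First, $\mathsf{C}_0^\infty(\RR^n\setminus\{0\};\CC^{2(n-1)})$ is dense in $\XX$. Second, multiplication by $|\cdot|^{-1/2}$ is a bounded operator
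\begin{align*}
 w:\XX\to\HH
\end{align*}
(see Theorem 2.5 in \cite{Herbst}). The latter only serves to make $\mathtt{v}$ a bounded form on $\XX$; the value of $\|w\|$ plays no role.

\begin{lem}\label{Lemma_monotone}
Let $A$ be a symmetric isomorphism and let $W:\XX\to\HH$ be bounded. Assume that $Q:=WA^{-1}W^*\leq t\,\II$ for some $t<1$. Then $A-W^*W$ is a symmetric isomorphism and
\begin{align}\label{resolvent_formula}
 (A-W^*W)^{-1}=A^{-1}+A^{-1}W^*(\II-Q)^{-1}WA^{-1}\geq A^{-1}.
\end{align}
\end{lem}
\begin{proof}
The operator $Q$ is bounded and self-adjoint in $\HH$, so $(\II-Q)^{-1}$ exists and is bounded and positive. This gives the inequality. Call the middle expression $G$. Then $WG=(\II-Q)^{-1}WA^{-1}$ and $GW^*=A^{-1}W^*(\II-Q)^{-1}$. Consequently $AG=\II+W^*WG$ and $GA=\II+GW^*W$, i.e., $G$ is the inverse of $A-W^*W$.
\end{proof}

\begin{lem}\label{Lemma_Kato}
We have $\|wD^{-1}w^*\|\leq1/\kappa$.
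\end{lem}
\begin{proof}
For $g\in\mathsf{C}_0^\infty(\RR^n\setminus\{0\};\CC^{2(n-1)})$ the function $\psi:=D^{-1}w^*g$ is in the Schwartz class and $g=|\cdot|^{1/2}D\psi$. Since such $g$ are dense in $\HH$, it suffices to show that
\begin{align}\label{Kato}
 \int_{\RR^n}|\xx|\,|D\psi|^2\,\dd\xx\geq\kappa^2\int_{\RR^n}\frac{|\psi|^2}{|\xx|}\,\dd\xx
\end{align}
for all Schwartz functions $\psi$. The matrices $-\ii\beta\alpha_j$ are hermitian, and therefore
\begin{align*}
 |D\psi|^2=|\bal\cdot\nabla\psi|^2+|\psi|^2+\sum_{j=1}^n\partial_j\langle\psi,-\ii\beta\alpha_j\psi\rangle_{\CC^{2(n-1)}}.
\end{align*}
We multiply by $r:=|\xx|$ and integrate the last term by parts. As the matrix $\beta\,\bal\cdot\xx/r$ is unitary, we find
\begin{align}\label{Kato_1}
 \int_{\RR^n}r|D\psi|^2\,\dd\xx\geq\int_{\RR^n}\big(r|\bal\cdot\nabla\psi|^2+(r-1)|\psi|^2\big)\dd\xx .
\end{align}
The anticommutation relations of the $\alpha_j$ give
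\begin{align*}
 (\bal\cdot\xx)(\bal\cdot\nabla)=r\partial_r+\kappa-S,\qquad
 S:=\kappa-\sum_{j<l}\alpha_j\alpha_l(x_j\partial_l-x_l\partial_j).
\end{align*}
Here $S$ is the spin-orbit operator, which is self-adjoint in $\mathsf{L}^2(\mathbb{S}^{n-1};\CC^{2(n-1)})$. We mark the norm and scalar product of this space by the subscript $\mathbb{S}$. For $n=2$ we have $S=1/2-\ii\sigma_3\partial_\vartheta$, where $\vartheta$ is the polar angle, so its spectrum is $\mathbb{Z}+1/2$. For $n=3$ it consists of two copies of $1-\ii\sum_j\sigma_j(\xx\wedge\nabla)_j$, whose spectrum is $\mathbb{Z}\setminus\{0\}$ (see Section 4.6 in \cite{Thaller}). In both cases $S^2\geq\kappa^2$.

Put $u(r):=r^{\kappa}\psi(r\,\cdot)\in\mathsf{L}^2(\mathbb{S}^{n-1};\CC^{2(n-1)})$. Since $2\kappa=n-1$, the right hand side of \eqref{Kato_1} equals
\begin{align*}
 &\int_0^\infty\Big(r\|u'-r^{-1}Su\|_{\mathbb{S}}^2+(r-1)\|u\|_{\mathbb{S}}^2\Big)\dd r\\
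 &\qquad=\int_0^\infty\Big(\frac{\|Su\|_{\mathbb{S}}^2}{r}+r\|u'+u\|_{\mathbb{S}}^2
 -\frac{\dd}{\dd r}\langle u,(S+r)u\rangle_{\mathbb{S}}\Big)\dd r .
\end{align*}
The last term integrates to zero, because $\langle u,(S+r)u\rangle_{\mathbb{S}}$ is $O(r^{n-1})$ at the origin and decays rapidly at infinity. Dropping the middle term and using $S^2\geq\kappa^2$ we arrive at \eqref{Kato}.
\end{proof}

From now on we fix $V\in\mathfrak{P}_n$. By \eqref{potential} we can write $W_V:=(-V)^{1/2}=bw$ with a matrix function $b$ satisfying $\|b\|_\infty^2\leq\nu$. Hence
\begin{align*}
 H:=D-W_V^*W_V:\XX\to\XX^*
\end{align*}
is bounded, and $\langle\psi,H\psi\rangle=\mathtt{d}_n[\psi]+\mathtt{v}[\psi]$ for all $\psi\in\XX$.

\begin{lem}\label{Lemma_operator}
$H$ is a symmetric isomorphism with $H^{-1}\geq D^{-1}$. Its restriction $B$ to $H^{-1}\HH$ is the only self-adjoint operator in $\HH$ which has its domain in $\XX$ and extends $D+V$ on $\mathsf{C}_0^\infty(\RR^n\setminus\{0\};\CC^{2(n-1)})$; that is, $B=D_n(V)$. The spectrum of $B$ in $(-1,1)$ is discrete and does not contain $0$.
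\end{lem}
\begin{proof}
Lemma \ref{Lemma_Kato} yields $\|W_VD^{-1}W_V^*\|\leq\nu/\kappa<1$, so the first assertion follows from Lemma \ref{Lemma_monotone}.

As an operator in $\HH$, $H^{-1}$ is bounded, symmetric and injective. Thus $B$ is self-adjoint and boundedly invertible, and it clearly extends $D+V$. Let $B'$ be any self-adjoint extension with domain in $\XX$, and let $\psi$ be in its domain. Then
$\langle g,B'\psi\rangle=\langle(D+V)g,\psi\rangle=\langle g,H\psi\rangle$
for all $g\in\mathsf{C}_0^\infty(\RR^n\setminus\{0\};\CC^{2(n-1)})$. By density $H\psi=B'\psi\in\HH$. So $B'\subset B$, and self-adjointness forces $B'=B$.

Let $\eta\in\mathsf{C}_0^\infty(\RR^n;[0,1])$ be equal to one for $|\xx|\leq R$. The operator $\eta D^{-1}:\HH\to\XX$ is compact by Rellich's theorem, and $W_V(1-\eta)D^{-1}$ has norm at most $(\nu/R)^{1/2}$ in $\HH$. Letting $R\to\infty$ we see that $W_VD^{-1}$ is compact in $\HH$. By \eqref{resolvent_formula} so is $B^{-1}-D^{-1}$. Weyl's theorem gives $\sigma_{\mathrm{ess}}(B^{-1})=\sigma_{\mathrm{ess}}(D^{-1})\subset[-1,1]$, whence $B$ has no essential spectrum in $(-1,1)$.
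\end{proof}

\section{Proof of Theorem \ref{Theorem_Talman}}\label{Section_Talman}
We split $\XX=\XX_+\oplus\XX_-$ into the closed subspaces $\XX_\pm:=\{\psi\in\XX:\beta\psi=\pm\psi\}$ of upper and lower spinors. The claim is that $\mu_k$ equals
\begin{align*}
 \lambda_k:=\inf_{\substack{\MM\subset\XX_+\\ \dim\MM=k}}\ \sup_{\psi\in(\MM\oplus\XX_-)\setminus\{0\}}\frac{\langle\psi,H\psi\rangle}{\|\psi\|^2}.
\end{align*}
We need just two properties of the splitting, and neither involves the potential:
\begin{align}
 \langle\chi,D\chi\rangle&\leq-\|\chi\|^2&&\text{for all }\chi\in\XX_-;\label{negative}\\
 \langle f,D^{-1}f\rangle&\geq0&&\text{for all }f\in\XX^*\text{ which annihilate }\XX_-.\label{positive}
\end{align}
Since the $\alpha_j$ are block off-diagonal, \eqref{negative} holds with equality. In \eqref{positive} the lower half of $f$ vanishes. For the same reason, $D^{-1}=(-\ii\bal\cdot\nabla+\beta)(1-\Delta)^{-1}$ then gives $\langle f,D^{-1}f\rangle=\langle f,(1-\Delta)^{-1}f\rangle\geq0$.

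The theorem is the combination of the next two lemmas.

\begin{lem}\label{Lemma_lower}
We have $\lambda_k\geq\mu_k$.
\end{lem}
\begin{proof}
Let $m:=\max\{\mu_k,0\}$ and $t\in(0,1)$. Denote by $\Pi$ the spectral projector of $B$ for $\RR\setminus(0,m)$. By Lemma \ref{Lemma_operator} and the definition of $\mu_k$, the rank of $\II-\Pi$ is at most $k-1$. Moreover $m\Pi B^{-1}\Pi\leq\II$, because $m/s\leq1$ for every non-zero real $s\notin(0,m)$.

We may therefore apply Lemma \ref{Lemma_monotone} to $H$ with $W=\sqrt{tm}\,\Pi$. We apply it once more, now to $H-tm\Pi$ with $W=\sqrt{\varepsilon}\,|D|^{1/2}$, where $\varepsilon>0$ is so small that $\varepsilon\|(H-tm\Pi)^{-1}\|_{\XX^*\to\XX}<1$. It follows that
\begin{align*}
 A:=H-tm\Pi-\varepsilon|D|
\end{align*}
is a symmetric isomorphism and that
\begin{align}\label{chain}
 A^{-1}\geq(H-tm\Pi)^{-1}\geq H^{-1}\geq D^{-1}.
\end{align}

By \eqref{negative} and $V\leq0$ we have $-\langle\chi,A\chi\rangle\geq\varepsilon\|\chi\|_{\XX}^2$ for $\chi\in\XX_-$. Hence $\XX_-$ is a Hilbert space with the scalar product $-\langle\cdot,A\,\cdot\rangle$, and the Riesz representation theorem provides a linear map $L:\XX_+\to\XX_-$ such that
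\begin{align}\label{Riesz}
 \langle\chi,A(\varphi+L\varphi)\rangle=0\quad\text{for all }\varphi\in\XX_+,\ \chi\in\XX_-.
\end{align}

Now let $\MM\subset\XX_+$ be any subspace of dimension $k$. Since the rank of $\II-\Pi$ is less than $k$, there is $\varphi\in\MM\setminus\{0\}$ for which $\psi:=\varphi+L\varphi$ satisfies $\Pi\psi=\psi$. This $\psi$ is a non-zero element of $\MM\oplus\XX_-$, and $f:=A\psi$ annihilates $\XX_-$ by \eqref{Riesz}. Using \eqref{chain} and \eqref{positive} we obtain
\begin{align*}
 \langle\psi,H\psi\rangle-tm\|\psi\|^2\geq\langle\psi,A\psi\rangle=\langle f,A^{-1}f\rangle\geq\langle f,D^{-1}f\rangle\geq0 .
\end{align*}
Thus $\lambda_k\geq tm$, and $t\nearrow1$ gives $\lambda_k\geq m\geq\mu_k$.
\end{proof}

\begin{rem}
The space $\XX_-$ is not complete with respect to $-\langle\cdot,H\,\cdot\rangle$, and passing to its completion leads to the closability questions mentioned in the introduction. The term $\varepsilon|D|$ makes this passage unnecessary. Since it only lowers the form, it does not have to be removed by a limit afterwards.
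\end{rem}

\begin{lem}\label{Lemma_upper}
We have $\lambda_k\leq\mu_k$.
\end{lem}
\begin{proof}
Let $\mathfrak{E}\subset\XX$ be spanned by orthonormal eigenvectors $e_1,\dots,e_k$ of $B$ for $\mu_1,\dots,\mu_k$. The Rayleigh quotient of $H$ is greater than $-1$ on $\mathfrak{E}$, and by \eqref{negative} and $V\leq0$ it is at most $-1$ on $\XX_-$. So $\mathfrak{E}\cap\XX_-=\{0\}$. Consequently the projection $\MM$ of $\mathfrak{E}$ to $\XX_+$ has dimension $k$, and $\MM\oplus\XX_-=\mathfrak{E}+\XX_-$. For $e=\sum_{j=1}^kc_je_j$ and $\chi\in\XX_-$, completing the square in $\chi$ shows that
\begin{align*}
 &\langle e+\chi,(H-\mu_k)(e+\chi)\rangle\\
 &\qquad\leq\langle e,(B-\mu_k)e\rangle+2\Re\langle\chi,(B-\mu_k)e\rangle-(1+\mu_k)\|\chi\|^2\\
 &\qquad\leq\langle e,(B-\mu_k)e\rangle+\frac{\|(B-\mu_k)e\|^2}{1+\mu_k}
 =\sum_{j=1}^k|c_j|^2\,\frac{(\mu_j-\mu_k)(1+\mu_j)}{1+\mu_k}\leq0 .
\end{align*}
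Hence the supremum belonging to this $\MM$ is at most $\mu_k$.
\end{proof}

\section{Proof of Theorem \ref{Theorem_Esteban_Sere}}\label{Section_Esteban_Sere}
The proofs of Lemmas \ref{Lemma_lower} and \ref{Lemma_upper} apply to every decomposition $\XX=\XX_+\oplus\XX_-$ into closed subspaces for which \eqref{negative} and \eqref{positive} hold. The projectors $P^\pm$ commute with $|D|$, so they act as orthogonal projectors in $\XX$ and in $\XX^*$, and we may take $\XX_\pm:=P^\pm\XX$. For $\chi\in P^-\XX$ we have $\langle\chi,D\chi\rangle=-\|\chi\|_{\XX}^2\leq-\|\chi\|^2$, which is \eqref{negative}. If $f\in\XX^*$ annihilates $P^-\XX$, then $f=P^+f$ and $\langle f,D^{-1}f\rangle=\langle f,|D|^{-1}f\rangle\geq0$, which is \eqref{positive}. \qed

\end{document}
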